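\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\cC{\mathcal{C}}
\def\D{\mathcal{D}} \def\G{\mathcal{G}} \def\cH{\mathcal{H}}
\def\I{\mathcal{I}} \def\K{\mathcal{K}} \def\cP{\mathcal{P}}
\def\W{\mathcal{W}} \def\cY{\mathcal{Y}}
\def\C{\mathbb{C}} \def\E{\mathbb{E}}
\def\mB{\bm{B}} \def\mC{\bm{C}} \def\mE{\bm{E}} \def\mF{\bm{F}}
\def\mG{\bm{G}} \def\mI{\bm{I}} \def\mL{\bm{L}} \def\mM{\bm{M}}
\def\mN{\bm{N}} \def\mP{\bm{P}} \def\mQ{\bm{Q}} \def\mR{\bm{R}}
\def\mS{\bm{S}} \def\mU{\bm{U}} \def\mV{\bm{V}} \def\mW{\bm{W}}
\def\mX{\bm{X}} \def\mY{\bm{Y}} \def\mZ{\bm{Z}}
\def\mSig{\bm{\Sigma}} \def\mPi{\bm{\Pi}}
\def\vb{\bm{b}} \def\ve{\bm{e}} \def\vg{\bm{g}} \def\vh{\bm{h}}
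\def\vx{\bm{x}} \def\vy{\bm{y}} \def\vz{\bm{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{A Short Convergence Proof for Regularization-Free Gradient Methods in Blind Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vectorized Hankel lift (VHL) turns blind super-resolution into the recovery of a low-rank matrix. Li, Cui, and Zhang proved that two factorized gradient methods for this problem, VGD-VHL and ScalGD-VHL, converge linearly with neither a projection nor a balancing penalty. We give a short proof of both theorems. The proof follows the product of the two factors and measures its error in the seminorm defined by the loss. One descent lemma then covers both methods, with no alignment of factors, scaled norms, gradient perturbation bounds, or balancing analysis. Beyond elementary linear algebra, only the matrix Bernstein inequality is quoted. The argument also allows larger step sizes, removes a logarithm from both sample complexities, and lowers the dependence of the sample complexity of VGD-VHL on the condition number from cubic to quadratic.
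\end{abstract}

\section{Introduction}
Blind super-resolution asks for the locations of a few point sources, given low-frequency samples of their convolution with unknown point spread functions (PSFs). It arises in microscopy, seismology, and channel estimation. When the PSFs belong to a known subspace, the samples are linear in a structured data matrix \cite{Chi2016,Yang2016}, and the vectorized Hankel lift (VHL) of this matrix has low rank \cite{Chen2022}.

Mao and Chen \cite{Mao2022} recovered the lifted matrix in the factored form $\mL\mR^H$ by projected gradient descent with a balancing penalty. Li, Cui, and Zhang \cite{Li2024} showed that the projection and the penalty can both be dropped. Their two main theorems state that vanilla gradient descent (VGD-VHL) reaches accuracy $\varepsilon$ in $O(\kappa\log(1/\varepsilon))$ iterations, and that scaled gradient descent (ScalGD-VHL) does so in $O(\log(1/\varepsilon))$ iterations. Here $\kappa$ is the condition number of the lifted matrix $\mM_\star$.

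\subsection{Motivation and Contributions}
The analysis in \cite{Li2024} takes fifteen lemmas. The algorithms descend an empirical loss $f$, whereas the proof tracks its expectation $f_0=\frac12\|\mL\mR^H-\mM_\star\|_F^2$. The difference $\nabla f-\nabla f_0$ must therefore be shown to be small relative to $\nabla f_0$. This bound, a Polyak--\L{}ojasiewicz (PL) inequality, and a smoothness condition are each established in two norms. The first two rest on aligning $(\mL,\mR)$ with a factorization of $\mM_\star$. For VGD-VHL, the imbalance $\mL^H\mL-\mR^H\mR$ is tracked as well.

Most of this work disappears if one tracks $f$ itself, as a function of the product $\mL\mR^H$. Our contributions are the following.
\begin{itemize}
\item[1)] We prove both main theorems of \cite{Li2024}, for the same algorithms and under the same assumptions, from four short lemmas. The probabilistic estimates, which \cite{Li2024} imports from \cite{Chen2022,Mao2022}, are proved here too.
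\item[2)] The guarantees become stronger, as Table~\ref{tab:comp} shows.
\item[3)] The convergence argument is deterministic and does not use the Hankel structure. It therefore also yields the extension to general sensing operators that is stated without proof in \cite{Li2024}.
\end{itemize}

\begin{table}[h]
\centering
\caption{Guarantees for $r$ sources, $n$ samples, and a PSF subspace of dimension $s$. Incoherence parameters are suppressed, and $\sigma_i=\sigma_i(\mM_\star)$.}
\label{tab:comp}
\begin{tabular}{c|c|c|c}
\hline
\textbf{Algorithm} & Sample complexity & Step size & Rate of the squared error\\
\hline\hline
VGD-VHL \cite{Li2024} & $O(s^2r^2\kappa^3\log^2(sn))$ & $\eta\le 0.04/\sigma_1$ & $1-\eta\sigma_r/28$\\
VGD-VHL (Theorem~\ref{thm:vgd}) & $O(s^2r^2\kappa^2\log(sn))$ & $\eta\le 0.45/\sigma_1$ & $(1-\eta\sigma_r/20)^2$\\
\hline
ScalGD-VHL \cite{Li2024} & $O(s^2r^2\kappa^2\log^2(sn))$ & $\eta\le 1/4$ & $1-\eta/25$\\
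ScalGD-VHL (Theorem~\ref{thm:scal}) & $O(s^2r^2\kappa^2\log(sn))$ & $\eta\le 1/2$ & $(1-\eta/10)^2$\\
\hline
\end{tabular}
\end{table}

\subsection{Related work}
The closest work is \cite{Li2024}. The algorithms are taken from it, as is the observation that conditions of the type (C1)--(C3) below suffice for convergence. Concurrently with it, Chen \cite{Chen2024} analyzed scaled gradient descent for a multi-user version of the problem, also through PL and smoothness inequalities in a scaled norm. Our proof combines ideas from three other lines of work.

\textbf{Factorized methods.} Under the restricted isometry property (RIP), balancing-free and scaled gradient descent were analyzed in \cite{Ma2021} and \cite{Tong2021}, using distances between aligned factors. Local PL inequalities for the empirical loss under RIP appear in \cite{Bi2022}. Writing the update in terms of the product, through the map $\mZ\mapsto\mL\mL^H\mZ+\mZ\mR\mR^H$, is customary for linear neural networks \cite{Arora2019,Xu2025}.

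\textbf{Riemannian methods.} Wei, Cai, Chan, and Leung \cite[Lemmas 4.1 and 4.2]{Wei2016} bounded the variation of tangent spaces and used it to carry an isometry from the ground truth to nearby points. Zhu, Chen, and Gao \cite{Zhu2021} applied this to a hard thresholding method for VHL, and \cite{Cai2026} contains a recent version for matrix completion. Our Lemma~\ref{lem:tangent} and the first half of Lemma~\ref{lem:pl} are variants of these estimates, with direct proofs.

\textbf{Path-length arguments.} Bounding the length of a gradient trajectory by the decrease of $\sqrt f$ goes back to \L{}ojasiewicz. We use the discrete form of Oymak and Soltanolkotabi \cite{Oymak2019} in place of a balancing analysis. Their least-squares theorem assumes a surjective Jacobian and does not apply here, but their potential function is our induction hypothesis \eqref{eq:induction}.

\noindent\textbf{Notations}.
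We write $\mZ^H$, $\mZ^\dagger$, $\|\mZ\|$, and $\|\mZ\|_F$ for the conjugate transpose, pseudoinverse, spectral norm, and Frobenius norm of $\mZ$. Adjoints, distances, orthogonal projections, and the semidefinite order $\preceq$ for operators on matrices refer to $\langle\mY,\mZ\rangle=\mathrm{trace}(\mY^H\mZ)$. The identity operator is $\I$, and $\ve_i$ is a standard basis vector. Rows and columns are indexed from zero. For a matrix with $sn_1$ rows, $\mZ_{[j]}$ is its $j$-th block of $s$ rows. The tangent space at $\mM$ and the orthogonal projection onto it are
\begin{align}\label{eq:proj}
T(\mM)=\{\mM\mC+\mC'\mM:\ \mC,\mC'\text{ square}\},\qquad
\cP_{\mM}(\mZ)=\mZ-(\mI-\mM\mM^\dagger)\mZ(\mI-\mM^\dagger\mM).
\end{align}

\section{Problem formulation and Algorithms}
\subsection{Problem formulation}
We recall the setting of \cite{Li2024}. Sources with locations $\tau_p$ and amplitudes $d_p$ produce the samples $\sum_{p=1}^r d_pe^{-2\pi\imath\tau_p i}\vg_p(i)$ for $0\le i<n$. The sampled spectra of the PSFs are $\vg_p=\mB\vh_p$, where $\mB\in\C^{n\times s}$ is known. Let $\vb_i$ be the $i$-th column of $\mB^H$, and let $\mX_\star\in\C^{s\times n}$ have columns $\vx_i=\sum_p d_pe^{-2\pi\imath\tau_p i}\vh_p$. The vector of samples is then $\A(\mX_\star)$, where
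\begin{align*}
\A(\mX)=(\vb_i^H\mX\ve_i)_{0\le i<n},
\end{align*}
and the task is to recover $\mX_\star$.

Fix positive integers $n_1,n_2$ with $n_1+n_2=n+1$. The lift $\cH:\C^{s\times n}\to\C^{sn_1\times n_2}$ is defined by $\cH(\mX)_{[j]}\ve_m=\mX\ve_{j+m}$ for $0\le j<n_1$ and $0\le m<n_2$. Let $w_i\ge1$ be the number of such pairs with $j+m=i$, and let $\D$ multiply the $i$-th column by $\sqrt{w_i}$. Then $\G=\cH\D^{-1}$ satisfies $\G^*\G=\I$. The ground truth is the rank-$r$ matrix $\mM_\star=\cH(\mX_\star)$, and the reweighted data are $\vy=\A\D(\mX_\star)=\A\G^*(\mM_\star)$. For $\mL\in\C^{sn_1\times r}$, $\mR\in\C^{n_2\times r}$, and $\mF=[\mL^H~\mR^H]^H$, the loss is
\begin{align*}
f(\mF)=\frac12\|\vy-\A\G^*(\mL\mR^H)\|_2^2+\frac12\|(\I-\G\G^*)(\mL\mR^H)\|_F^2 .
\end{align*}

\subsection{Algorithms}
Let $\mM^0=\mU^0\mSig^0(\mV^0)^H$ be the rank-$r$ truncated singular value decomposition (SVD) of $\G\A^*(\vy)$. Both methods start at $\mL^0=\mU^0(\mSig^0)^{1/2}$ and $\mR^0=\mV^0(\mSig^0)^{1/2}$. With a subscript $+$ marking the next iterate, VGD-VHL is
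\begin{align}\label{eq:vgd}
\mL_+=\mL-\eta\nabla_{\mL}f(\mF),\qquad \mR_+=\mR-\eta\nabla_{\mR}f(\mF),
\end{align}
and ScalGD-VHL is
\begin{align}\label{eq:scal}
\mL_+=\mL-\eta\nabla_{\mL}f(\mF)(\mR^H\mR)^{-1},\qquad \mR_+=\mR-\eta\nabla_{\mR}f(\mF)(\mL^H\mL)^{-1}.
\end{align}
After $k$ steps we set $\mM^k=\mL^k(\mR^k)^H$, and the output is $\mX^k=\D^{-1}\G^*(\mM^k)$. Since $\|\D^{-1}\G^*\|\le1$,
\begin{align}\label{eq:output}
\|\mX^k-\mX_\star\|_F\le\|\mM^k-\mM_\star\|_F .
\end{align}

\section{Theoretical guarantees}
We begin with the assumptions and the three consequences of them that the proof needs. We then explain the main obstacle and state the theorems.

\subsection{Preliminaries}
Let $\mM_\star=\mU_\star\mSig_\star\mV_\star^H$ be a compact SVD, with singular values $\sigma_1\ge\dots\ge\sigma_r>0$, and let $\kappa=\sigma_1/\sigma_r$. The assumptions are those of \cite{Li2024}.

\begin{assumption}\label{as:1}
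For all $j$ and $m$, $\|(\mU_\star)_{[j]}\|_F^2\le\mu_1r/n$ and $\|\mV_\star^H\ve_m\|_2^2\le\mu_1r/n$.
\end{assumption}

\begin{assumption}\label{as:2}
The vectors $\vb_i$ are independent and identically distributed, $\E[\vb_i\vb_i^H]=\mI_s$, and every entry of $\vb_i$ has squared modulus at most $\mu_0$. In particular, $\mu_0\ge1$.
\end{assumption}

\begin{definition}[The loss seminorm]
Let $\K=\G\A^*\A\G^*+\I-\G\G^*$. This operator is positive semidefinite, and we set $\|\mZ\|_{\K}=\langle\mZ,\K(\mZ)\rangle^{1/2}$.
\end{definition}

Because $\G\G^*(\mM_\star)=\mM_\star$, the loss and the gradients in \eqref{eq:vgd} and \eqref{eq:scal} are
\begin{align}\label{eq:grad}
f(\mF)=\tfrac12\|\mL\mR^H-\mM_\star\|_{\K}^2,\qquad
\nabla_{\mL}f=\mG\mR,\qquad \nabla_{\mR}f=\mG^H\mL,\qquad\text{where }\mG=\K(\mL\mR^H-\mM_\star).
\end{align}
Set $t=\sqrt{\mu_0s}\ge1$ and $\rho=\sigma_r/(100t)$. Randomness enters only through the next lemma, which is proved in Appendix~\ref{apd:prob}.

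\begin{lemma}[Concentration and initialization]\label{lem:prob}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, let $c\ge1$ and $C=4800^2$, and suppose that
\begin{align}\label{eq:sample}
n\ge Cc\,\mu_0^2\mu_1s^2r^2\kappa^2\log(sn).
\end{align}
Then, with probability at least $1-4(sn)^{-c}$,
\begin{align}
\|\mZ\|_{\K}&\le t\|\mZ\|_F &&\text{for all }\mZ,\tag{C1}\\
\big|\|\mZ\|_{\K}-\|\mZ\|_F\big|&\le\tfrac1{10}\|\mZ\|_F &&\text{for all }\mZ\in T(\mM_\star),\tag{C2}\\
\|\mM^0-\mM_\star\|_F&\le\rho/4.\tag{C3}
\end{align}
\end{lemma}

\subsection{Challenges and main results}
The obstacle is that $\|\K\|$ can be as large as $\mu_0s$, so a global smoothness bound would force a small step size. However, a step of either method changes $\mM=\mL\mR^H$ by a vector in $T(\mM)$ plus a second-order term. On $T(\mM)$ the loss seminorm is close to the Frobenius norm, so the tangent part is handled by expanding a square. The factor $t$ multiplies only the second-order term, where the small radius $\rho$ absorbs it.

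The two theorems are proved in Appendices~\ref{apd:vgd} and~\ref{apd:scal}.

\begin{theorem}[Exact recovery of VGD-VHL]\label{thm:vgd}
Under Assumptions~\ref{as:1} and~\ref{as:2} and condition \eqref{eq:sample}, the following holds with probability at least $1-4(sn)^{-c}$. For every $0<\eta\le0.45/\sigma_1$ and every $k\ge0$, the iterates \eqref{eq:vgd} satisfy
\begin{align*}
\|\mX^k-\mX_\star\|_F\le\Big(1-\frac{\eta\sigma_r}{20}\Big)^k\frac{\sigma_r}{100\sqrt{\mu_0s}} .
\end{align*}
\end{theorem}

\begin{theorem}[Exact recovery of ScalGD-VHL]\label{thm:scal}
Under the same hypotheses and on the same event, for every $0<\eta\le1/2$ and every $k\ge0$, the iterates \eqref{eq:scal} are well defined and satisfy
\begin{align*}
\|\mX^k-\mX_\star\|_F\le\Big(1-\frac{\eta}{10}\Big)^k\frac{\sigma_r}{100\sqrt{\mu_0s}} .
\end{align*}
\end{theorem}

\begin{remark}[The original statements]
Theorem~1 of \cite{Li2024} bounds $\|\mX^k-\mX_\star\|_F^2$ by $(1-\eta\sigma_r/28)^k\sigma_r^2$ when $\eta\le1/(25\sigma_1)$ and $n\ge C_1\delta_0^{-2}\mu_0^2\mu_1s^2r^2\kappa^3\log^2(sn)$ with $\delta_0\le2/25$. Theorem~2 there bounds it by $(1-\eta/25)^k\sigma_r^2$ when $\eta\le1/4$ and $n\ge C_2\delta_0^{-2}\mu_0^2\mu_1s^2r^2\kappa^2\log^2(sn)$ with $\delta_0\le1/10$. Both hold with probability at least $1-c_1(sn)^{-c_2}$, for unspecified universal constants $C_1,C_2,c_1,c_2$. They follow from Theorems~\ref{thm:vgd} and~\ref{thm:scal} with $C_1=C_2=Cc$, $c_1=4$, and $c_2=c$.
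\end{remark}

\begin{remark}[Step size]
The event in Lemma~\ref{lem:prob} does not depend on $\eta$, so the step size may depend on the data. Since (C3) gives $\|\mM^0\|\ge0.99\sigma_1$, our ranges include the values $0.4/\|\mM^0\|$ and $0.4$ used in the simulations of \cite{Li2024}. We have not tried to optimize $C$.
\end{remark}

\section{Discussion}
\subsection{Comparison of the proofs}
Three changes account for the shorter proof. First, the quantity that decreases is $f$, so $\nabla f$ is never compared with $\nabla f_0$. In \cite[Lemma~3]{Li2024} this comparison shrinks the basin of VGD-VHL by $\sqrt\kappa$, which causes the third power of $\kappa$ in the sample complexity. Second, the local estimates concern only $\mM$, so no factorization of $\mM_\star$ is chosen and both methods share the same lemmas. Third, the descent lemma already bounds the total movement of the VGD-VHL factors, which keeps them well conditioned.

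Separately, the single logarithm in \eqref{eq:sample} comes from \eqref{eq:energy}, which reads all of $\mX_\star$ off one column and one block row of $\mM_\star$.

\subsection{Extension to other problems}
Appendices~\ref{apd:vgd}--\ref{apd:pl} use only \eqref{eq:grad} and (C1)--(C3), for some positive semidefinite $\K$ and some $t\ge1$. This gives the following form of \cite[Theorem~3]{Li2024}, together with its scaled counterpart.

\begin{theorem}
Let $\mM_\star$ have rank $r$, let $t\ge1$, and let $\tilde{\A}$ be a linear map with $\|\tilde{\A}\|\le t$ and $\|\cP_{\mM_\star}(\tilde{\A}^*\tilde{\A}-\I)\cP_{\mM_\star}\|\le1/10$. Take $f(\mF)=\frac12\|\tilde{\A}(\mL\mR^H-\mM_\star)\|_2^2$, and start from factors with $(\mL^0)^H\mL^0=(\mR^0)^H\mR^0$ and $\|\mM^0-\mM_\star\|_F\le\sigma_r/(400t)$. Then $\|\mM^k-\mM_\star\|_F\le q^k\sigma_r/(100t)$, where $q=1-\eta\sigma_r/20$ for \eqref{eq:vgd} with $0<\eta\le0.45/\sigma_1$, and $q=1-\eta/10$ for \eqref{eq:scal} with $0<\eta\le1/2$.
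\end{theorem}
\begin{proof}
The operator $\K=\tilde{\A}^*\tilde{\A}$ satisfies (C1)--(C3), because $|x-1|\le|x^2-1|$ for $x\ge0$. The singular values of the balanced factors $\mL^0,\mR^0$ are the square roots of those of $\mM^0$, which is all that Appendix~\ref{apd:vgd} uses about them. Both proofs thus apply unchanged.
\end{proof}

\section{Conclusions}
On the level of the product $\mL\mR^H$, VGD-VHL and ScalGD-VHL are two instances of one tangent step. Measuring the error in the loss seminorm reduces their convergence to a single descent lemma, and gives the guarantees of \cite{Li2024} with fewer samples and larger steps. Our argument does not improve the quadratic dependence on $s$ and $r$.

\appendices
\section{Proof of Theorem~\ref{thm:vgd}}\label{apd:vgd}
By Lemma~\ref{lem:prob}, we may assume (C1)--(C3) throughout Appendices~\ref{apd:vgd}--\ref{apd:pl}. Both methods have the same basin of attraction,
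\begin{align*}
\B=\big\{\mM:\ \rank\mM\le r,\ \ \|\mM-\mM_\star\|_F\le\rho,\ \ \|\mM-\mM_\star\|_{\K}\le\rho/3\big\}.
\end{align*}
Given $\mM$, we write
\begin{align*}
\mE=\mM-\mM_\star,\qquad \mG=\K(\mE),\qquad \ell=\|\mE\|_{\K},\qquad \mPi=\mM\mM^\dagger,\qquad \mPi'=\mM^\dagger\mM .
\end{align*}
The values of $\ell$ at $\mM_+$ and $\mM^k$ are denoted by $\ell_+$ and $\ell_k$. By Weyl's inequality,
\begin{align}\label{eq:weyl}
\rank\mM\le r\ \text{ and }\ \|\mE\|_F\le\rho\quad\Longrightarrow\quad \rank\mM=r\ \text{ and }\ \|\mM^\dagger\|\le2/\sigma_r .
\end{align}
In particular, if $\mM=\mL\mR^H\in\B$, then $\mL$ and $\mR$ have full column rank, and $\mPi$ and $\mPi'$ are the orthogonal projections onto their column spaces.

\subsection{Linear convergence mechanism}
\begin{lemma}[Local isometry and PL inequality]\label{lem:pl}
If $\rank\mM\le r$ and $\|\mE\|_F\le\rho$, then
\begin{gather}
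\tfrac45\|\mZ\|_F\le\|\mZ\|_{\K}\le\tfrac65\|\mZ\|_F\qquad\text{for all }\mZ\in T(\mM)\cup\{\mE\},\label{eq:iso}\\
\|\cP_{\mM}(\mG)\|_F^2\ge\ell^2/2.\label{eq:pl}
\end{gather}
\end{lemma}
\begin{proof}
See Appendix~\ref{apd:pl}.
\end{proof}

By (C3) and \eqref{eq:iso}, $\ell_0\le\frac65\cdot\frac\rho4\le\frac\rho3$. Hence $\mM^0\in\B$.

\begin{lemma}[Descent]\label{lem:descent}
Let $\mM\in\B$ and $a>0$, and let $\mP,\mQ$ be Hermitian matrices with
\begin{align}\label{eq:PQ}
a\mPi\preceq\mP\preceq\tfrac12\mPi,\qquad a\mPi'\preceq\mQ\preceq\tfrac12\mPi' .
\end{align}
Put $\gamma=\langle\mG,\mP\mG+\mG\mQ\rangle$. Suppose that $\mM_+=\mM-(\mP\mG+\mG\mQ)+\mS$ has rank at most $r$, where $\|\mS\|_F\le\gamma/\sigma_r$. Then $\mM_+\in\B$ and
\begin{align}\label{eq:descent}
\ell-\ell_+\ \ge\ \frac15\sqrt{\frac{a\gamma}{2}}\ \ge\ \frac{a}{10}\,\ell .
\end{align}
\end{lemma}
\begin{proof}
If $\ell=0$, then $\mG$, $\gamma$, and $\mS$ vanish and $\mM_+=\mM$. So let $\ell>0$. By \eqref{eq:proj},
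\begin{align*}
\|\cP_{\mM}(\mZ)\|_F^2=\|\mPi\mZ\|_F^2+\|\mZ\mPi'\|_F^2-\|\mPi\mZ\mPi'\|_F^2 ,
\end{align*}
and the subtracted term is at most each of the other two. Thus $\|\mPi\mZ\|_F^2+\|\mZ\mPi'\|_F^2$ lies between $\|\cP_{\mM}(\mZ)\|_F^2$ and $2\|\cP_{\mM}(\mZ)\|_F^2$. By \eqref{eq:PQ}, the self-adjoint operator $\W(\mZ)=\mP\mZ+\mZ\mQ$ therefore satisfies $a\cP_{\mM}\preceq\W\preceq\cP_{\mM}$. In particular, its range is $T(\mM)$ and $\W^2\preceq\W$. Together with \eqref{eq:pl}, this gives
\begin{align*}
\W(\mG)\in T(\mM),\qquad \|\W(\mG)\|_F^2\le\gamma,\qquad \gamma\ge a\ell^2/2 .
\end{align*}
Expanding the square and applying \eqref{eq:iso} to $\W(\mG)$, we get
\begin{align*}
\|\mE-\W(\mG)\|_{\K}^2=\ell^2-2\gamma+\|\W(\mG)\|_{\K}^2\le\ell^2-2\gamma+\tfrac{36}{25}\gamma\le\ell^2-\gamma/2 .
\end{align*}
In particular, $\gamma\le2\ell^2$. Since $\ell\le\rho/3=\sigma_r/(300t)$, the triangle inequality and (C1) yield
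\begin{align*}
\ell_+\le\sqrt{\ell^2-\gamma/2}+\frac{t\gamma}{\sigma_r}\le\ell-\frac{\gamma}{4\ell}+\frac{\gamma}{300\ell}\le\ell-\frac{\gamma}{5\ell}.
\end{align*}
Using $\sqrt\gamma\ge\ell\sqrt{a/2}$ twice gives \eqref{eq:descent}. Finally, $\mM_+\in\B$ because $\ell_+\le\ell\le\rho/3$ and
\begin{align*}
\|\mM_+-\mM_\star\|_F\le\|\mE\|_F+\sqrt\gamma+\frac{\gamma}{\sigma_r}\le\Big(\frac54+\sqrt2+\frac{2}{300}\Big)\ell\le3\ell\le\rho .
\end{align*}
\end{proof}

Suppose that Lemma~\ref{lem:descent} applies at every step with the same $a$. Then \eqref{eq:output}, \eqref{eq:iso}, and \eqref{eq:descent} give
\begin{align}\label{eq:rate}
\|\mX^k-\mX_\star\|_F\le\|\mM^k-\mM_\star\|_F\le\tfrac54\ell_k\le(1-a/10)^k\rho .
\end{align}

\subsection{Proof of Theorem~\ref{thm:vgd}}
Multiplying out $\mM_+=(\mL-\eta\mG\mR)(\mR-\eta\mG^H\mL)^H$ gives the form in Lemma~\ref{lem:descent}, with
\begin{align*}
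\mP=\eta\mL\mL^H,\qquad \mQ=\eta\mR\mR^H,\qquad \mS=\eta^2(\mG\mR)(\mL^H\mG),\qquad \gamma=\eta\big(\|\mL^H\mG\|_F^2+\|\mG\mR\|_F^2\big).
\end{align*}
Here $\|\mS\|_F\le\eta\gamma/2\le\gamma/\sigma_r$ and $\|\mF_+-\mF\|_F^2=\eta\gamma$. It remains to secure \eqref{eq:PQ}. For this we show by induction that
\begin{align}\label{eq:induction}
\mM^k\in\B\qquad\text{and}\qquad \ell_k+\frac{\sqrt{\sigma_r}}{10}\|\mF^k-\mF^0\|_F\le\ell_0 .
\end{align}
This holds for $k=0$. If it holds for $k$, then $\|\mF^k-\mF^0\|_F\le\sqrt{\sigma_r}/30$, because $\ell_0\le\sigma_r/300$. The singular values of $\mL^0$ and $\mR^0$ are the square roots of the $r$ leading singular values of $\mM^0$, which lie in $[\frac{399}{400}\sigma_r,\frac{401}{400}\sigma_1]$ by (C3). By Weyl's inequality, the singular values of $\mL^k$ and $\mR^k$ therefore lie in $[0.96\sqrt{\sigma_r},\,1.04\sqrt{\sigma_1}]$. Since $0.96^2>\frac12$ and $0.45\cdot1.04^2<\frac12$, condition \eqref{eq:PQ} holds with $a=\eta\sigma_r/2$. Lemma~\ref{lem:descent} now gives $\mM^{k+1}\in\B$ and
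\begin{align*}
\ell_k-\ell_{k+1}\ge\frac15\sqrt{\frac{\eta\sigma_r\gamma}{4}}=\frac{\sqrt{\sigma_r}}{10}\|\mF^{k+1}-\mF^k\|_F .
\end{align*}
The triangle inequality then gives \eqref{eq:induction} for $k+1$. Thus \eqref{eq:rate} holds with $a=\eta\sigma_r/2$, which is the theorem. \qed

\section{Proof of Theorem~\ref{thm:scal}}\label{apd:scal}
Let $\mM=\mL\mR^H\in\B$. Both factors have full column rank, so the step \eqref{eq:scal} is defined, and $\mM^\dagger=\mR(\mR^H\mR)^{-1}(\mL^H\mL)^{-1}\mL^H$. Multiplying out $\mM_+=\mL_+\mR_+^H$ gives the form in Lemma~\ref{lem:descent}, with
\begin{align*}
\mP=\eta\mPi,\qquad \mQ=\eta\mPi',\qquad \mS=\eta^2(\mG\mPi')\mM^\dagger(\mPi\mG),\qquad \gamma=\eta\big(\|\mPi\mG\|_F^2+\|\mG\mPi'\|_F^2\big).
\end{align*}
Since $\eta\le1/2$, condition \eqref{eq:PQ} holds with $a=\eta$. By \eqref{eq:weyl}, $\|\mS\|_F\le\|\mM^\dagger\|\,\eta\gamma/2\le\gamma/\sigma_r$. So Lemma~\ref{lem:descent} applies and $\mM_+\in\B$. As $\mM^0\in\B$, it applies at every step, and \eqref{eq:rate} holds with $a=\eta$. \qed

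\section{Proof of the local isometry and the PL inequality}\label{apd:pl}
\begin{lemma}[Nearby tangent spaces]\label{lem:tangent}
Let $\mM$ and $\mN$ be matrices of the same size, and let $\mE=\mM-\mN$. Every $\mZ\in T(\mM)\cup\{\mE\}$ satisfies $\dist(\mZ,T(\mN))\le2\|\mM^\dagger\|\,\|\mE\|\,\|\mZ\|_F$.
\end{lemma}
\begin{proof}
If $\mZ\in T(\mM)$, then \eqref{eq:proj} gives $\mZ=\mM\mC+\mC'\mM$ with $\mC=\mM^\dagger\mZ$ and $\mC'=(\mI-\mM\mM^\dagger)\mZ\mM^\dagger$. Both $\mC$ and $\mC'$ have Frobenius norm at most $\|\mM^\dagger\|\|\mZ\|_F$. The cases $\mZ\in T(\mM)$ and $\mZ=\mE$ now follow, respectively, from
\begin{align*}
\mZ-(\mE\mC+\mC'\mE)&=\mN\mC+\mC'\mN\in T(\mN),\\
\mE-\mE\mM^\dagger\mE&=\mN(\mM^\dagger\mE)+(\mM\mM^\dagger-\mI)\mN\in T(\mN).
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pl}]
Let $\mZ\in T(\mM)\cup\{\mE\}$. By Lemma~\ref{lem:tangent} and \eqref{eq:weyl},
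\begin{align*}
\|\mZ-\cP_{\mM_\star}(\mZ)\|_F\le\frac{4\rho}{\sigma_r}\|\mZ\|_F=\frac{\|\mZ\|_F}{25t}.
\end{align*}
By (C1), the function $\mZ\mapsto\|\mZ\|_{\K}-\|\mZ\|_F$ is $2t$-Lipschitz in the Frobenius norm. Applying (C2) to $\cP_{\mM_\star}(\mZ)$ therefore gives
\begin{align*}
\big|\|\mZ\|_{\K}-\|\mZ\|_F\big|\le\Big(\frac1{10}+\frac2{25}\Big)\|\mZ\|_F\le\frac15\|\mZ\|_F ,
\end{align*}
which is \eqref{eq:iso}.

Next let $\mE'=\mE-\cP_{\mM}(\mE)$. Lemma~\ref{lem:tangent}, with the roles of $\mM$ and $\mM_\star$ exchanged, gives $\|\mE'\|_F\le\|\mE\|_F/(25t)$. So $\|\mE'\|_{\K}\le\|\mE\|_F/25$ by (C1). The Cauchy--Schwarz inequality, for $\|\cdot\|_F$ and for $\|\cdot\|_{\K}$, yields
\begin{align*}
\ell^2=\langle\cP_{\mM}(\mG),\mE\rangle+\langle\K(\mE),\mE'\rangle\le\Big(\|\cP_{\mM}(\mG)\|_F+\frac{\ell}{25}\Big)\|\mE\|_F .
\end{align*}
Since $\|\mE\|_F\le\frac54\ell$ by \eqref{eq:iso}, we obtain $\|\cP_{\mM}(\mG)\|_F\ge(\frac45-\frac1{25})\ell\ge\ell/\sqrt2$.
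\end{proof}

\section{Proof of Lemma~\ref{lem:prob}}\label{apd:prob}
Condition (C2) is essentially \cite[Corollary~III.9]{Chen2022}, and (C3) with one more logarithm follows from \cite[Lemma~VI.3]{Mao2022}. We prove both by the method familiar from matrix completion \cite{Recht2011}. The tool is the following case of the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp2012}. Let $\mY_i$ be finitely many independent, mean-zero, $d_1\times d_2$ complex random matrices. If $\|\mY_i\|\le\nu$ almost surely, $\|\sum_i\E[\mY_i\mY_i^H]\|\le\nu$, and $\|\sum_i\E[\mY_i^H\mY_i]\|\le\nu$, then
\begin{align}\label{eq:bern}
\mathbb{P}\Big(\Big\|\sum_i\mY_i\Big\|\ge\delta\Big)\le(d_1+d_2)\exp\Big(-\frac{3\delta^2}{8\nu}\Big)\qquad\text{for }0<\delta\le1 .
\end{align}
We apply it twice with the same parameters. Put
\begin{align*}
\theta=\frac{\mu_1r}{n},\qquad \nu=2t^2\theta,\qquad \delta=\frac{1}{1200\,\kappa t\sqrt r}.
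\end{align*}
Condition \eqref{eq:sample} says that $3\delta^2/(8\nu)\ge3c\log(sn)$. All dimensions below are at most $(sn)^2$, so the two applications fail with total probability at most $4(sn)^{2-3c}\le4(sn)^{-c}$.

The operator $\A^*\A-\I$ multiplies the $i$-th column by $\mW_i=\vb_i\vb_i^H-\mI$. The $\mW_i$ are independent, and $\|\vb_i\|_2\le t$ gives
\begin{align*}
\E[\mW_i]=\bm{0},\qquad \|\mW_i\|\le t^2,\qquad \E[\mW_i^2]=\E\big[\|\vb_i\|_2^2\,\vb_i\vb_i^H\big]-\mI\preceq t^2\mI .
\end{align*}
It also gives $\A^*\A\preceq t^2\I$. Hence $\K\preceq t^2\G\G^*+(\I-\G\G^*)\preceq t^2\I$, which is (C1).

\subsection{Isometry on the tangent space}
Define $\cC_i:T(\mM_\star)\to\C^s$ by $\cC_i(\mZ)=\G^*(\mZ)\ve_i=w_i^{-1/2}\sum_{j+m=i}\mZ_{[j]}\ve_m$. Since $\|\G^*\|\le1$, we have $\sum_i\cC_i^*\cC_i\preceq\I$. Write $\mZ\in T(\mM_\star)$ as $\mU_\star\mC+\mC'\mV_\star^H$ with $\mU_\star^H\mC'=\bm{0}$, so that $\|\mC\|_F^2+\|\mC'\|_F^2=\|\mZ\|_F^2$. Assumption~\ref{as:1} and the Cauchy--Schwarz inequality over $2w_i$ terms give
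\begin{align*}
\|\cC_i(\mZ)\|_2\le\sqrt{\frac{\theta}{w_i}}\sum_{j+m=i}\big(\|\mC\ve_m\|_2+\|\mC'_{[j]}\|_F\big)\le\sqrt{2\theta}\,\|\mZ\|_F .
\end{align*}
The self-adjoint operators $\cY_i=\cC_i^*\mW_i\cC_i$ on $T(\mM_\star)$ therefore satisfy
\begin{align*}
\|\cY_i\|\le\nu,\qquad \sum_i\E[\cY_i^2]\preceq2\theta\sum_i\cC_i^*\,\E[\mW_i^2]\,\cC_i\preceq\nu\I .
\end{align*}
Outside the failure event of \eqref{eq:bern}, $\|\sum_i\cY_i\|\le\delta\le1/10$. For $\mZ\in T(\mM_\star)$ we have $\|\mZ\|_{\K}^2-\|\mZ\|_F^2=\langle\mZ,\sum_i\cY_i(\mZ)\rangle$. Now (C2) follows from $|x-1|\le|x^2-1|$ for $x\ge0$.

\subsection{Initialization}
Each column of $\mX_\star$ can be written as $\vx_i=(\mU_\star)_{[j]}\mSig_\star\mV_\star^H\ve_m$ with $j+m=i$, so $\|\vx_i\|_2\le\theta\sigma_1$. Moreover, every $\vx_i$ occurs in the first column or in the last block row of $\mM_\star$, so
\begin{align}\label{eq:energy}
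\sum_i\|\vx_i\|_2^2\le\|\mM_\star\ve_0\|_2^2+\|(\mM_\star)_{[n_1-1]}\|_F^2\le2\theta\sigma_1^2 .
\end{align}
Because $\D$ commutes with $\A^*\A$,
\begin{align*}
\G\A^*(\vy)-\mM_\star=\cH(\A^*\A-\I)(\mX_\star)=\sigma_1\sum_i\mY_i,\qquad\text{where }\mY_i=\sigma_1^{-1}\cH(\mW_i\vx_i\ve_i^T).
\end{align*}
The nonzero columns of $\cH(\vz\ve_i^T)$ are copies of $\vz$ in distinct blocks, so $\|\cH(\vz\ve_i^T)\|=\|\vz\|_2$. Hence
\begin{align*}
\|\mY_i\|\le t^2\theta\le\nu,\qquad \sum_i\E\|\mY_i\|^2=\sigma_1^{-2}\sum_i\vx_i^H\E[\mW_i^2]\vx_i\le\nu ,
\end{align*}
and the last sum dominates both variance terms required for \eqref{eq:bern}. Outside the failure event, $\|\G\A^*(\vy)-\mM_\star\|\le\delta\sigma_1$. The truncated SVD $\mM^0$ is a best rank-$r$ approximation of $\G\A^*(\vy)$ in spectral norm, so $\|\mM^0-\mM_\star\|\le2\delta\sigma_1$. This difference has rank at most $2r$, and therefore
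\begin{align*}
\|\mM^0-\mM_\star\|_F\le2\sqrt{2r}\,\delta\sigma_1\le3\sqrt r\,\delta\sigma_1=\frac{\sigma_r}{400t}=\frac\rho4 .
\end{align*}
This is (C3). \qed

\begin{thebibliography}{99}
\bibitem{Chi2016} Y.~Chi, ``Guaranteed blind sparse spikes deconvolution via lifting and convex optimization,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~10, no.~4, pp.~782--794, 2016.
\bibitem{Yang2016} D.~Yang, G.~Tang, and M.~B. Wakin, ``Super-resolution of complex exponentials from modulations with unknown waveforms,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, pp.~5809--5830, 2016.
\bibitem{Chen2022} J.~Chen, W.~Gao, S.~Mao, and K.~Wei, ``Vectorized Hankel lift: A convex approach for blind super-resolution of point sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022, arXiv:2008.05092.
\bibitem{Mao2022} S.~Mao and J.~Chen, ``Blind super-resolution of point sources via projected gradient descent,'' \emph{IEEE Trans. Signal Process.}, vol.~70, 2022, arXiv:2112.01077.
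\bibitem{Li2024} J.~Li, W.~Cui, and X.~Zhang, ``Simpler gradient methods for blind super-resolution with lower iteration complexity,'' \emph{IEEE Trans. Signal Process.}, vol.~72, 2024, arXiv:2409.18387.
\bibitem{Chen2024} J.~Chen, ``Fast and provable simultaneous blind super-resolution and demixing for point source signals: Scaled gradient descent without regularization,'' arXiv:2407.09900, 2024.
\bibitem{Ma2021} C.~Ma, Y.~Li, and Y.~Chi, ``Beyond Procrustes: Balancing-free gradient descent for asymmetric low-rank matrix sensing,'' \emph{IEEE Trans. Signal Process.}, vol.~69, 2021, arXiv:2101.05113.
\bibitem{Tong2021} T.~Tong, C.~Ma, and Y.~Chi, ``Accelerating ill-conditioned low-rank matrix estimation via scaled gradient descent,'' \emph{J. Mach. Learn. Res.}, vol.~22, 2021.
\bibitem{Bi2022} Y.~Bi, H.~Zhang, and J.~Lavaei, ``Local and global linear convergence of general low-rank matrix recovery problems,'' arXiv:2104.13348, 2021.
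\bibitem{Arora2019} S.~Arora, N.~Cohen, N.~Golowich, and W.~Hu, ``A convergence analysis of gradient descent for deep linear neural networks,'' in \emph{Proc. ICLR}, 2019, arXiv:1810.02281.
\bibitem{Xu2025} Z.~Xu, H.~Min, S.~Tarmoun, E.~Mallada, and R.~Vidal, ``A local Polyak--\L{}ojasiewicz and descent lemma of gradient descent for overparametrized linear models,'' arXiv:2505.11664, 2025.
\bibitem{Wei2016} K.~Wei, J.-F. Cai, T.~F. Chan, and S.~Leung, ``Guarantees of Riemannian optimization for low rank matrix completion,'' arXiv:1603.06610, 2016.
\bibitem{Zhu2021} Z.~Zhu, J.~Chen, and W.~Gao, ``Blind super-resolution of point sources via fast iterative hard thresholding,'' arXiv:2109.11414, 2021.
\bibitem{Cai2026} J.-F. Cai, X.~Lu, and J.~You, ``Near-optimal nonconvex matrix completion,'' arXiv:2609.17048, 2026.
\bibitem{Oymak2019} S.~Oymak and M.~Soltanolkotabi, ``Overparameterized nonlinear learning: Gradient descent takes the shortest path?'' in \emph{Proc. ICML}, 2019, arXiv:1812.10004.
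\bibitem{Recht2011} B.~Recht, ``A simpler approach to matrix completion,'' \emph{J. Mach. Learn. Res.}, vol.~12, pp.~3413--3430, 2011.
\bibitem{Tropp2012} J.~A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol.~12, no.~4, pp.~389--434, 2012.
\end{thebibliography}

\end{document}
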